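\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amscd,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZG}{\mathbb Z[G]}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\begin{center}
{\bf \huge A short proof of the realization theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf MSC}: 57M20, 20F05, 16E05 \hfill {\bf Keywords}: D(2) problem, algebraic 2-complex

\begin{quote}
{\bf Abstract} By a theorem of Johnson and Mannan, a finitely presented group has the D(2) property exactly when each of its algebraic 2-complexes comes from a finite geometric 2-complex. We give a short, self-contained proof of both implications, in which a single pullback replaces the stable comparison of resolutions.
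\end{quote}

\section{Introduction}

Wall \cite{Wall} asked whether cohomology with local coefficients detects when a finite cell complex has the homotopy type of a finite $n$-complex. He showed that it does for $n\geq 3$, and the case $n=1$ follows from the Stallings--Swan theorem \cite{Swan}. The case $n=2$ is the D(2) problem. Counterexamples have recently been announced (see \cite{OAI}, \cite{BBMN}, \cite{Ivan}). We make no use of them, since our concern is with one fundamental group at a time.

Fix a finitely presented group $G$. Our cell complexes are connected, and a complex \emph{over $G$} is one whose fundamental group has been identified with $G$. For such a complex $X$, we write $C_*(X)$ for the cellular chain complex of the universal cover $\tilde X$, regarded as a complex of $\ZG$-modules. The group $G$ has the \emph{D(2) property} if each finite 3-complex $Y$ over $G$ with $H^3(Y;M)=0$ for all $\ZG$-modules $M$ has the homotopy type of a finite 2-complex.

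To describe the algebraic counterpart, call a module $S$ \emph{f.g.\ stably free} if $S\oplus F$ is finitely generated and free for some finitely generated free module $F$.

\begin{definition}
An algebraic 2-complex over $G$ is a chain complex $S_2\to S_1\to S_0$ of f.g.\ stably free $\ZG$-modules with $H_1=0$ and $H_0\cong\Z$, the trivial module.
\end{definition}

The group $G$ has the \emph{realization property} if each algebraic 2-complex over $G$ is chain homotopy equivalent to $C_*(X)$ for some finite 2-complex $X$ over $G$. We shall prove:

\begin{theorem}[Johnson, Mannan]\label{main}
For every finitely presented group $G$, the D(2) property and the realization property are equivalent.
\end{theorem}

Johnson proved this under a finiteness condition on $G$ (\cite{John}, Appendix B), which Mannan removed in \cite{Mann}.

In one direction, the task is to realize an algebraic 2-complex by a finite 3-complex. Mannan's proof rests on the theorem that any two algebraic 2-complexes become chain homotopy equivalent after stabilization. That theorem is proved in \cite{Trunc} by enlarging both complexes in every degree and inductively building inverse isomorphisms out of maps in both directions. Hambleton's proof (\cite{Hamb}, Lemma 2.3 and Corollary 2.4), which he traces to Wall (\cite{Wall2}, Theorem 4), also goes through this stable comparison. In \S2 we do without it. We choose maps in one direction, in degrees 0 and 1 only, and pull the algebraic complex back to a Cayley graph. The pullback is stably free by a mapping cone argument of the kind familiar from \cite{Wall}. We then attach cells following an idea of Dyer (see \cite{Harl}, Theorem 3.5; compare \cite{Plus}, \S3 and \cite{BBMN}).

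In the other direction, the task is to turn a chain homotopy equivalence into a map of spaces. The proofs in \cite{John1} and in \cite{Nich}, \S2 (where a more general statement is obtained) first give the two spaces a common 1-skeleton and make the chain map the identity there. Neither step is needed. In \S3 we simply correct a map on its 2-cells. This is classical obstruction theory, and the realizability of such chain maps goes back to Whitehead \cite{Whit}.

We quote only three textbook facts (see \cite{Hatc}, \S\S4.1--4.2 and \cite{Brow}, \S I.8).

\begin{itemize}
\item[(a)] (Hurewicz) Every cellular 2-cycle in a simply connected 2-complex is represented by a map from the 2-sphere.
\item[(b)] (Whitehead) A map of connected cell complexes is a homotopy equivalence if it induces isomorphisms on $\pi_1$ and on the homology of the universal covers.
\item[(c)] A chain map between bounded complexes of projective modules is a chain homotopy equivalence if it induces isomorphisms on homology.
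\end{itemize}

\section{Building a cell complex from an algebraic 2-complex}

Let $\A=(S_2\stackrel{d}\to S_1\stackrel{d}\to S_0)$ be an algebraic 2-complex over $G$.

\begin{theorem}\label{cells}
There is a finite 3-complex $Y$ over $G$ with $C_*(Y)\simeq\A$.
\end{theorem}

\begin{proof}
Let $K$ be the 2-complex of a finite presentation of $G$, with chain complex $C_2\stackrel{\partial}\to C_1\stackrel{\partial}\to C_0$. Write $\epsilon$ for both augmentations $C_0\to\Z$ and $S_0\to\Z$. As $C_0$ and $C_1$ are free, we may choose $f_0:C_0\to S_0$ with $\epsilon f_0=\epsilon$, and then $f_1:C_1\to S_1$ with $df_1=f_0\partial$. Form the pullback of $S_2$ and the 1-cycles of $\tilde K$ over $S_1$:
$$P=\{(s,c)\in S_2\oplus C_1 \mid ds=f_1c,\ \partial c=0\}.$$
The projections $p(s,c)=c$ and $q(s,c)=s$ give a complex $\B$ and a chain map:
$$
\begin{CD}
\B:\quad @. P @>p>> C_1 @>\partial>> C_0\\
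@. @VVqV @VV{f_1}V @VV{f_0}V\\
\A:\quad @. S_2 @>d>> S_1 @>d>> S_0
\end{CD}
$$

\medskip
\noindent\emph{The module $P$ is f.g.\ stably free.} It is the kernel of $\alpha$ in the sequence
$$S_2\oplus C_1\stackrel{\alpha}\longrightarrow S_1\oplus C_0\stackrel{\beta}\longrightarrow S_0\longrightarrow 0,$$
$$\alpha(s,c)=(ds-f_1c,\ \partial c),\qquad \beta(t,b)=dt+f_0b.$$
This sequence is exact. Indeed $\beta\alpha=0$, and $\beta$ is onto because its image contains $\ker\epsilon$ and maps onto $\Z$. If $\beta(t,b)=0$ then $\epsilon b=0$, so $b=\partial c$ for some $c$. Then $d(t+f_1c)=0$, so $t+f_1c=ds$ for some $s$, and $(t,b)=\alpha(s,c)$.

A surjection between f.g.\ stably free modules splits, so its kernel is f.g.\ stably free. Apply this to $\beta$, and then to $\alpha:S_2\oplus C_1\to\ker\beta$.

\medskip
\noindent\emph{The map $\B\to\A$ is a chain homotopy equivalence.} If $c\in C_1$ is a cycle, then $f_1c$ is a cycle and hence lies in $dS_2$. Thus
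\begin{equation}\label{onto}
p(P)=\ker(\partial:C_1\to C_0),
\end{equation}
and $H_1(\B)=0=H_1(\A)$. The map is an isomorphism on $H_0$ since $\epsilon f_0=\epsilon$, and on $H_2$ since $\ker p=\{(s,0)\mid ds=0\}$. Now use (c).

\medskip
\noindent\emph{Attaching cells.} Choose a f.g.\ free module $F$ such that $F\oplus P$ has a finite basis. For each basis element $(x,y)$, the 1-cycle $p(y)$ is represented by a closed edge path in the connected graph $\tilde K^{(1)}$. Attach a 2-cell to $K$ along the projection of this path. These loops are null-homotopic in $K$, so we obtain a finite 2-complex $L$ over $G$ with
$$C_2(L)=(C_2\oplus F)\oplus P,\qquad \partial|_P=p.$$

Let $e_1,\dots,e_m$ be a basis of $C_2\oplus F$. By (\ref{onto}) there are $y_i\in P$ with $p(y_i)=\partial e_i$. The elements $e_i-y_i$ are then 2-cycles, and they form a basis of a complement $N$ to $P$ in $C_2(L)$. By (a) they are represented by spheres in $\tilde L$. Attach a 3-cell to $L$ along the projection of each sphere, and call the result $Y$. Its boundary map takes $C_3(Y)$ isomorphically onto $N$, so
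\[
C_*(Y)=\B\oplus\big(C_3(Y)\stackrel{\cong}\longrightarrow N\big)\simeq\B\simeq\A. \qedhere
\]
\end{proof}

Since $\A$ is zero in degree 3, we have $H^3(Y;M)=0$ for every $M$. If $G$ has the D(2) property, there is therefore a homotopy equivalence from $Y$ to a finite 2-complex $X$. Using it to identify $\pi_1(X)$ with $G$, we get $C_*(X)\simeq\A$. So $G$ has the realization property.

\section{Building a map from a chain homotopy equivalence}

\begin{lemma}\label{maps}
Let $X$ and $Y$ be cell complexes over $G$, with $\dim X\leq 2$. If $C_*(X)\simeq C_*(Y)$, then $X\simeq Y$.
\end{lemma}

\begin{proof}
Let $\phi:C_*(X)\to C_*(Y)$ be a chain homotopy equivalence. Replacing $\phi$ by $-\phi$ if necessary, we may assume that it induces the identity on $H_0=\Z$. As $\dim X\leq2$ and $\tilde Y^{(2)}$ is simply connected, we may construct a $G$-equivariant cellular map $u:\tilde X\to\tilde Y^{(2)}$, one orbit of cells at a time. Let $u_i$ be the induced map on $i$-chains. Since $\phi_0-u_0$ induces zero on $H_0$, and $H_1(\tilde Y)=0$, we may choose in turn $\ZG$-linear maps $h_i:C_i(X)\to C_{i+1}(Y)$ for $i=0,1$ with
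$$\partial h_0=\phi_0-u_0,\qquad \partial h_1=\phi_1-u_1-h_0\partial.$$
Then $\theta=\phi_2-u_2-h_1\partial$ satisfies $\partial\theta=h_0\partial\partial=0$.

Take one 2-cell $e$ of $\tilde X$ from each orbit. By (a), the cycle $\theta(e)$ is represented by a sphere in $\tilde Y^{(2)}$. Add this sphere to $u|_e$, leaving $u$ unchanged on the boundary of $e$, and extend equivariantly. The resulting map $v:\tilde X\to\tilde Y$ induces
$$v_0=u_0,\qquad v_1=u_1,\qquad v_2=u_2+\theta=\phi_2-h_1\partial.$$
Thus $h_0,h_1$ form a chain homotopy between $v_*$ and $\phi$, so $v$ is an isomorphism on homology. Being equivariant, $v$ covers a map $X\to Y$ which is an isomorphism on $\pi_1$. By (b) this map is a homotopy equivalence.
\end{proof}

Now suppose that $G$ has the realization property, and let $Y$ be a finite 3-complex over $G$ with $H^3(Y;M)=0$ for all $M$. Taking $M=C_3(Y)$, we see that the identity of $C_3(Y)$ is a coboundary. In other words, $\partial:C_3(Y)\to C_2(Y)$ is split injective. Write $C_2(Y)=\partial C_3(Y)\oplus S$. Then $S$ is f.g.\ stably free, and $C_*(Y)$ is the direct sum of a contractible complex and the algebraic 2-complex
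$$S\to C_1(Y)\to C_0(Y).$$
The realization property gives a finite 2-complex $X$ over $G$ with $C_*(X)\simeq C_*(Y)$, and $X\simeq Y$ by Lemma \ref{maps}. So $G$ has the D(2) property. Together with \S2, this proves Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BBMN}
{\bf L. Bartholdi, M.R. Bridson, R. Mikhailov and J. Nicholson}, `Two-generator presentations with a relation gap', arXiv:2610.23637 (2026).

\bibitem{Brow}
{\bf K.S. Brown}, `Cohomology of Groups', {\em Graduate Texts in Mathematics} 87, Springer (1982).

\bibitem{Hamb}
{\bf I. Hambleton}, `Two remarks on Wall's D2 problem', {\em Math. Proc. Cambridge Philos. Soc.} 167 (2019); arXiv:1708.08532.

\bibitem{Harl}
{\bf J. Harlander}, `Some aspects of efficiency', {\em Groups---Korea '98 (Pusan)}, de Gruyter (2000) 165--180.

\bibitem{Hatc}
{\bf A. Hatcher}, `Algebraic Topology', Cambridge University Press (2002).

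\bibitem{Ivan}
{\bf S.V. Ivanov}, `A six-cell counterexample to Wall's D(2) problem and its covers', arXiv:2612.00660 (2026).

\bibitem{John}
{\bf F.E.A. Johnson}, `Stable Modules and the D(2)-Problem', {\em LMS Lecture Note Series} 301 (2003).

\bibitem{John1}
{\bf F.E.A. Johnson}, `Stable modules and Wall's D(2)-problem', {\em Comment. Math. Helv.} 78 (2003) 18--44.

\bibitem{Trunc}
{\bf W.H. Mannan}, `Homotopy types of truncated projective resolutions', {\em Homology, Homotopy and Applications} 9(2) (2007) 445--449.

\bibitem{Mann}
{\bf W.H. Mannan}, `Realizing algebraic 2-complexes by cell complexes', {\em Math. Proc. Cambridge Philos. Soc.} 146(3) (2009); arXiv:2310.07722.

\bibitem{Plus}
{\bf W.H. Mannan}, `Quillen's plus construction and the D(2) problem', {\em Algebr. Geom. Topol.} 9 (2009) 1399--1411.

\bibitem{Nich}
{\bf J. Nicholson}, `On CW-complexes over groups with periodic cohomology', {\em Trans. Amer. Math. Soc.} 374 (2021); arXiv:1905.12018.

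\bibitem{OAI}
{\bf OpenAI}, `A counterexample to Wall's D(2) problem', preprint, github.com/openai/math (October 2026).

\bibitem{Swan}
{\bf R.G. Swan}, `Groups of cohomological dimension one', {\em J. Algebra} 12 (1969) 585--610.

\bibitem{Wall}
{\bf C.T.C. Wall}, `Finiteness conditions for CW-complexes', {\em Ann. of Math.} 81 (1965) 56--69.

\bibitem{Wall2}
{\bf C.T.C. Wall}, `Finiteness conditions for CW complexes II', {\em Proc. Roy. Soc. London Ser. A} 295 (1966) 129--139.

\bibitem{Whit}
{\bf J.H.C. Whitehead}, `Combinatorial homotopy II', {\em Bull. Amer. Math. Soc.} 55 (1949) 453--496.

\end{thebibliography}

\end{document}
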